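\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\bz{\bar z}
\newcommand\Db{\mathbb{D}}
\newcommand\Rb{\mathbb{R}}
\newcommand\tn{\tilde\nu}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\const{\mathrm{const}}
\newenvironment{pf}{\par\noindent$\blacksquare$\ }{\ $\square$\par\medskip}

\title{\bf On the Fredholm determinant for the tau function\\
of the Dirac operator on the hyperbolic disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lisovyy expressed the two-point tau function of the Dirac operator on the
Poincar\'e disk as a Fredholm determinant and found its long-distance
asymptotics. We give a short proof of both results. One response function is
written as a superposition of horocyclic waves over two intervals. Its density
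solves an integral equation with a Cauchy kernel and power weights, and the
determinant of this equation is the tau function. The asymptotics then reduces
to two beta integrals, and Lisovyy's determinant is recovered by a Mellin
transform.
\end{abstract}

\tableofcontents

\section{Introduction}
Painlev\'e transcendents entered the theory of correlation functions through the
two-dimensional Ising model \cite{wmtb}. Sato, Miwa and Jimbo \cite{smj} traced
their appearance to monodromy preserving deformations of the Dirac equation, and
Palmer \cite{palmer} interpreted the resulting tau functions as determinants of
Dirac operators with branch points. Palmer, Beatty and Tracy (PBT) \cite{pbt}
carried this theory over to the Poincar\'e disk, where the two-point tau
function is governed by Painlev\'e~VI. Their analysis does not say which
solution of that equation occurs. For zero magnetic field the answer was
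predicted by Doyon \cite{doyon}. The general case was settled by Lisovyy
\cite{lis}, whose theorem is the subject of this note.

Consider a Dirac particle of mass $m$ and real energy $E$, with $|E|<m$, on the
disk of curvature $-4/R^2$. It moves in a uniform magnetic field $4b/R^2$ and in
the field of two Aharonov--Bohm fluxes $2\pi\nu_1$, $2\pi\nu_2$ placed at $a_1$,
$a_2$. As in \cite{lis}, we take $-1<\nu_{1,2}<0$ and require the upper
component of the wave function to be regular at the fluxes. Let $d(a_1,a_2)$ be
the geodesic distance, and put
\[
\mu=\tfrac12\sqrt{(m^2-E^2)R^2+4b^2}>|b|,\qquad l_s=d(a_1,a_2)/R,\qquad
s=\tanh^2 l_s .
\]
The PBT tau function, recalled in Subsection~\ref{ss:tau}, is defined up to a
constant factor.

\begin{thm}[Lisovyy \cite{lis}]\label{main}
The tau function depends only on $s$. With a suitable choice of the constant
factor,
\begin{equation}\label{fred}
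\tau(s)=\det\bigl(\mathbf 1-L_{\nu_2,s}L'_{\nu_1,s}\bigr),
\end{equation}
where, for $p,q\in\Rb$,
\begin{gather*}
L_{\nu,s}(p,q)=e^{i(p-q)l_s/2}\sqrt{\rho(p)\rho(q)}\;\mathcal F_\nu(p,q),\qquad
L'_{\nu,s}(p,q)=L_{\nu,s}(-p,-q),\\
\rho(p)=\frac{2^{2\mu}\,\Gamma(1+2\mu)}
{\Gamma(\mu+\frac12+\frac{ip}2)\,\Gamma(\mu+\frac12-\frac{ip}2)},
\end{gather*}
\begin{multline}\label{ff}
\mathcal F_\nu(p,q)=\frac{\sin\pi\nu}{2\pi^2}\int_{-\infty}^{\infty}\!d\theta
\int_0^{\pi/2}\!\!dx\int_0^{\pi/2}\!\!dy\;
\frac{e^{(\frac32+\nu-b)(\theta-2i(x-y))}}
{(e^{\theta-2i(x-y)}+1)(2+2\cosh\theta)^{\mu+\frac12}}\\
\times(\sin x)^{\mu+\frac{ip-1}2}(\cos x)^{\mu-\frac{ip+1}2}
(\sin y)^{\mu-\frac{iq+1}2}(\cos y)^{\mu+\frac{iq-1}2}.
\end{multline}
As $s\to1$,
\begin{gather}
1-\tau(s)=A_\tau(1-s)^{1+2\mu}+O\bigl((1-s)^{2+2\mu}\bigr),\label{asym}\\
A_\tau=\prod_{j=1,2}\frac{\sin\pi\nu_j}{\pi}\,
\frac{\Gamma(\mu+2+\nu_j-b)\,\Gamma(\mu-\nu_j+b)}{\Gamma(2+2\mu)}.\nonumber
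\end{gather}
\end{thm}

No function space is attached to (\ref{fred}) in \cite{lis}. We read the
determinant as the classical Fredholm series of the composed kernel, and prove
that this series and all the integrals in it converge absolutely.

The proof in \cite{lis} first sums partial waves to obtain the one-vortex Green
function. It then computes boundary projections in a basis of hypergeometric
solutions on a strip, and extracts $A_\tau$ from residues of a hypergeometric
series. The deformation equations are used to show that only $s$ matters. We
avoid all of these steps by going through a determinant with an elementary
kernel. Put
\begin{gather*}
\xi=e^{-2l_s}=\frac{1-\sqrt s}{1+\sqrt s},\qquad \kappa_j=1+\nu_j-b,\qquad
\lambda=\frac{\sin\pi\nu_1\sin\pi\nu_2}{\pi^2},\\
J_\kappa(u)=(1+u)^{\mu+\kappa}(1-u)^{\mu-\kappa}.
\end{gather*}

\begin{thm}\label{cauchy}
With the same normalization,
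$\tau(s)=\det(\mathbf 1-\lambda\,\xi^{1+2\mu}C_1C_2)$, where $C_1$, $C_2$ are
the integral operators on $(-1,1)$ with kernels
\[
C_1(v,u)=\frac{1}{1-\xi uv}\,\frac{J_{\kappa_1}(u)}{J_{\kappa_2}(\xi u)},\qquad
C_2(u,v)=\frac{1}{1-\xi uv}\,\frac{J_{\kappa_2}(v)}{J_{\kappa_1}(\xi v)}.
\]
\end{thm}

This follows from one application of Cauchy's theorem and the differentiation of
a kernel with respect to an endpoint. The asymptotics (\ref{asym}) comes from
the first trace, and Euler's beta integral converts the determinant into
(\ref{fred}).

Several ingredients are borrowed. The contour argument goes back to Sommerfeld
\cite{sommerfeld}. Its version with horocyclic waves was used in
\cite{lisAB,lis} to find Green functions. Repeated scattering between two
vortices was studied by \v S\v tov\'\i\v cek \cite{stovicek}, and the flat
analogue of Theorem~\ref{cauchy} is the form factor expansion of
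\cite{schroer,palmer}. Derivatives of finite rank are a standard feature of
integrable kernels \cite{iiks}, and Cauchy kernels with power weights underlie
the hypergeometric kernel of \cite{bo,bd}. The determinant of that kernel was
identified with $\tau(s)$ in \cite{lisDyson}, but the identification takes
(\ref{asym}) as an input. Determinant formulas for the general Painlev\'e~VI tau
function are given in \cite{gl}. They start from monodromy data, and so do not
by themselves select the solution attached to the Dirac operator.

Section~\ref{s:dirac} recalls the definition of $\tau$ and solves the scattering
problem for one vortex. Theorem~\ref{cauchy} and the asymptotics (\ref{asym})
are proved in Section~\ref{s:two}, and the representation (\ref{fred}) in
Section~\ref{s:ff}.

\section{Dirac equation with branch points}\label{s:dirac}
\subsection{Preliminaries}
Let $\Db$ be the unit disk, and write
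\[
N=1-|z|^2,\qquad h=\mu+\tfrac12,\qquad \tn_j=1+\nu_j\in(0,1),\qquad
c_j=\frac{\sin\pi\tn_j}{\pi}.
\]
Then $\lambda=c_1c_2$ and $\kappa_j=\tn_j-b$. Convergence of our integrals will
rest on the inequalities
\begin{equation}\label{ineq}
\mu+\kappa_j>0,\qquad \mu-\kappa_j>-1,\qquad |\kappa_1-\kappa_2|<1 .
\end{equation}

A singular gauge transformation removes the fluxes and makes the wave functions
multivalued, with monodromy $e^{2\pi i\nu_j}$ around $a_j$. The hamiltonian
becomes
\[
\hat H=\begin{pmatrix} m&\frac2R\bigl[N\partial_z+(\frac12+b)\bz\bigr]\\[2pt]
-\frac2R\bigl[N\partial_{\bz}+(\frac12-b)z\bigr]&-m\end{pmatrix}.
\]
After the lower component is rescaled by a constant, $(\hat H-E)\psi=0$ reads
\begin{equation}\label{dirac}
\bigl[N\partial_z+(\tfrac12+b)\bz\bigr]\psi_2=(\mu-b)\psi_1,\qquad
\bigl[N\partial_{\bz}+(\tfrac12-b)z\bigr]\psi_1=(\mu+b)\psi_2 .
\end{equation}
If $T$ is a holomorphic automorphism of $\Db$ and $v=T'/|T'|$, then
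\[
\psi^T=\operatorname{diag}\bigl(v^{\frac12-b},v^{-\frac12-b}\bigr)\,\psi\circ T
\]
is a solution whenever $\psi$ is \cite[Proposition~1.0]{pbt}.

For $l\notin\mathbb Z+\frac12$, the elementary branched solutions are
\begin{equation}\label{wl}
w_l=z^{l-\frac12}\begin{pmatrix}P_1(|z|^2)\\ zP_2(|z|^2)\end{pmatrix},\qquad
w^*_l=\bz^{\,l-\frac12}\begin{pmatrix}\bz Q_1(|z|^2)\\ Q_2(|z|^2)\end{pmatrix},
\end{equation}
normalized by $P_1(0)=Q_2(0)=1/\Gamma(l+\frac12)$. Equation (\ref{dirac})
determines the remaining Taylor coefficients recursively, so any solution of one
of these two forms is a multiple of $w_l$ or $w_l^*$. Their images under
$T(z)=(z-a)/(1-\bar az)$ are denoted by $w_l(z,a)$ and $w^*_l(z,a)$.

Each kernel whose determinant we take satisfies $|K(x,y)|\le k(x)k'(y)$ with
$kk'$ integrable. Division by $k(x)k'(y)$ gives a bounded kernel on a space of
finite measure, so classical Fredholm theory applies. The series for
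$\det(\mathbf 1-tK)$ converges absolutely for all $t$, and
\begin{equation}\label{logdet}
\ln\det(\mathbf 1-tK)=-\sum_{n\ge1}\frac{t^n}{n}\Tr K^n
\qquad\text{for }|t|\textstyle\int kk'<1,
\end{equation}
where $\Tr K^n$ is the cyclic $n$-fold integral. In particular, these traces
determine the determinant.

\subsection{Tau function}\label{ss:tau}
Call a multivalued solution \emph{admissible} at $a_j$ if near this point it is
a convergent series in
\[
w_{n+\frac12+\tn_j}(z,a_j),\qquad w^*_{n+\frac12-\tn_j}(z,a_j),\qquad
n=0,1,2,\dots
\]
The \emph{response functions} $W_j$, $W_j^*$ are the multivalued solutions with
the following properties. They are square integrable near $|z|=1$ for the
measure $N^{-2}d^2z$, and admissible at the other branch point. Near $a_j$ they
differ from admissible solutions by $w_{\tn_j-1/2}(z,a_j)$ and
$w^*_{-\tn_j-1/2}(z,a_j)$, respectively.

These conditions determine $W_j$ and $W^*_j$. Indeed, the difference $\psi$ of
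two candidates is admissible at both points, and by (\ref{dirac})
\[
\partial_z\bigl(\bar\psi_1\psi_2/N\bigr)
=\bigl[(\mu-b)|\psi_1|^2+(\mu+b)|\psi_2|^2\bigr]/N^2 .
\]
Apply Stokes' theorem. Small circles around $a_j$ contribute nothing in the
limit, because $\bar\psi_1\psi_2=O(|z-a_j|^{-\tn_j})$. By square integrability,
the same holds for a sequence of circles tending to $|z|=1$. Hence $\psi=0$.

Let $\alpha_j$ be the coefficient of $w_{1/2+\tn_j}(z,a_j)$ in $W_j$, and
$\alpha_j^*$ the coefficient of $w^*_{1/2-\tn_j}(z,a_j)$ in $W_j^*$. PBT
construct $\tau$ from projections on spaces of boundary values, and show
\cite[Theorem~6.3]{pbt} that $d\ln\tau$ is the smooth closed form
\begin{equation}\label{taudef}
d\ln\tau=\Omega=\sum_{j=1,2}\frac{\alpha_j\,da_j+\alpha^*_j\,d\bar a_j}{1-|a_j|^2},
\qquad a_1\ne a_2 .
\end{equation}
We follow the conventions of \cite[Subsection~3.4]{lis}, where the formula is
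stated for the present fluxes and boundary conditions. It fixes $\tau$ up to a
constant factor, and the relation with Painlev\'e~VI is derived from it. We take
(\ref{taudef}) as the definition of $\tau$. The proof in \cite{lis} also relies
on it.

\begin{prop}\label{invariance}
The tau function depends only on $s$.
\end{prop}
\begin{pf}
An automorphism of $\Db$ carries the local coordinate $(z-a_j)/(1-\bar a_jz)$ to
the corresponding coordinate at the image point, up to a phase $e^{i\phi}$. It
therefore multiplies $da_j/(1-|a_j|^2)$ by $e^{i\phi}$. By (\ref{wl}) it
multiplies $\alpha_j$ by $e^{-i\phi}$ and $\alpha_j^*$ by $e^{i\phi}$. So
$\Omega$ is $SU(1,1)$-invariant.

Let $X$, $Y$ be the vector fields of two elements of $\mathfrak{su}(1,1)$. Since
$\Omega$ is closed and invariant, $\Omega(Y)$ is constant, and hence
$\Omega([X,Y])=X\bigl(\Omega(Y)\bigr)=0$. Commutators span $\mathfrak{su}(1,1)$,
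so $\Omega$ vanishes along the orbits. These are the level sets of $s$.
\end{pf}

From now on $a_1=0$ and $a_2=a=\sqrt s$, and the disk is cut along $(-1,0]$ and
$[a,1)$. Since $s=|a_2-a_1|^2/|1-\bar a_1a_2|^2$, formula (\ref{taudef}) gives
\begin{equation}\label{alpha1}
\alpha_1=-a(1-a^2)\,\frac{d}{ds}\ln\tau(s).
\end{equation}
Thus only $W_1$ has to be found.

\subsection{Scattering by one vortex}
Extend the cuts by reflection in the unit circle to the intervals
$I_1=(-\infty,0)$ and $I_2=(a,1/a)$, and introduce the weights
\[
\omega_1(\zeta)=|\zeta|^{\mu+\kappa_1},\qquad
\omega_2(\zeta)=|\zeta-a|^{\mu+\kappa_2}\,|1-a\zeta|^{\mu-\kappa_2}.
\]
For $\zeta\in I_1\cup I_2$ define the horocyclic wave
\[
\Psi(z,\zeta)=N^h\,[\pm(\zeta-z)]^{b-\mu}\,(1-\bz\zeta)^{-b-\mu}
\begin{pmatrix}(\zeta-z)^{-1}\\ (1-\bz\zeta)^{-1}\end{pmatrix},
\]
with the sign $+$ on $I_2$ and $-$ on $I_1$. All powers have their principal
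values. The identities
\[
N-\bz(\zeta-z)=1-\bz\zeta,\qquad N\zeta-z(1-\bz\zeta)=\zeta-z
\]
show that $\Psi$ solves (\ref{dirac}) in the cut disk. We look for solutions of
the form
\begin{equation}\label{ansatz}
\psi(z)=\int_{I_1}\Psi(z,y)f_1(y)\,dy+\int_{I_2}\Psi(z,x)f_2(x)\,dx .
\end{equation}

\begin{prop}\label{somm}
Let $f_2\in L^1(I_2)$ and $\eta\in\mathbb C$. Suppose that $f_1=c_1\omega_1g$ on
$I_1$, where
\[
g(\zeta)=\frac\eta\zeta+\int_{I_2}\frac{f_2(x)\,dx}{\omega_1(x)(x-\zeta)},
\]
and let $\sum_{n\ge-1}g_n\zeta^n$ be the Laurent series of $g$ at $0$. Then:
\begin{itemize}
\item[(i)] near $z=0$, with some constants $g_n^*$,
\[
\psi=\sum_{n\ge-1}g_n\frac{\Gamma(\mu+\kappa_1+n+1)}{\Gamma(\mu-b+1)}\,
w_{n+\frac12+\tn_1}+\sum_{n\ge0}g_n^*\,w^*_{n+\frac12-\tn_1};
\]
\item[(ii)] $\psi$ continues across $(-1,0)$ with monodromy $e^{2\pi i\nu_1}$,
and the first integral in (\ref{ansatz}) is $O(N^h)$ as $|z|\to1$.
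\end{itemize}
\end{prop}
\begin{pf}
(i) Fix a small $z$ with $|\arg z|<\pi$, and consider
\[
F(\zeta)=N^h\,\zeta^{\tn_1}(1-z/\zeta)^{b-\mu}(1-\bz\zeta)^{-b-\mu}
\begin{pmatrix}(\zeta-z)^{-1}\\ (1-\bz\zeta)^{-1}\end{pmatrix}.
\]
This function is holomorphic off three cuts: $I_1$, the segment from $0$ to $z$,
and the radial ray from $1/\bz$ to $\infty$. It equals $\omega_1\Psi$ on $I_2$,
and $e^{\pm i\pi\tn_1}\omega_1\Psi$ on the upper and lower edges of $I_1$.

The product $Fg$ is $O(|\zeta|^{\mu+\kappa_1-1})$ at $0$ and
$O(|\zeta|^{\kappa_1-\mu-2})$ at $\infty$. By (\ref{ineq}), neither point
contributes in Cauchy's theorem. Hence the counterclockwise integrals of
$Fg\,d\zeta/2\pi i$ around the three cuts and around $I_2$ add up to zero. The
loops around $I_1$ and $I_2$ give the two terms of (\ref{ansatz}), each with a
minus sign. Therefore
\[
\psi(z)=\frac1{2\pi i}\int_{\gamma_0\cup\gamma_\infty}F(\zeta)g(\zeta)\,d\zeta,
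\]
where $\gamma_0$ runs from $0$ around $z$ and back, and $\gamma_\infty$ runs
from $\infty$ around $1/\bz$ and back.

Expand $g$ in powers $\zeta^n$, $n\ge-1$, on $\gamma_0$, and in powers
$\zeta^{-n-1}$, $n\ge0$, on $\gamma_\infty$. Both series converge uniformly.
Each term gives a solution of (\ref{dirac}), because the loops can be held fixed
while $z$ varies slightly. On $\gamma_0$ substitute $\zeta=zu$. The integral of
$F\zeta^n/2\pi i$ takes the first form in (\ref{wl}), with $l=n+\frac12+\tn_1$.
The loop form of the beta integral \cite[5.12.10]{dlmf} gives its leading
coefficient:
\[
P_1(0)=\frac1{2\pi i}\int_0^{(1+)}u^{\mu+\kappa_1+n}(u-1)^{b-\mu-1}du
=\frac{\Gamma(\mu+\kappa_1+n+1)}{\Gamma(\mu-b+1)\,\Gamma(n+1+\tn_1)} .
\]
On $\gamma_\infty$ substitute $\zeta=u/\bz$. The integral of $F\zeta^{-n-1}$
takes the second form in (\ref{wl}), with $l=n+\frac12-\tn_1$. This proves (i).

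(ii) If $\operatorname{Im}z>0$, the points $z$ and $1/\bz$ lie in the upper
half-plane. In the first integral of (\ref{ansatz}) we may then rotate $I_1$
onto the negative imaginary half-axis. There
\[
|\zeta-z|^2\ge|\zeta|^2+|z|^2,\qquad |1-\bz\zeta|^2\ge1+|z\zeta|^2 ,
\]
so the integral is $O(N^h)$ uniformly in the upper half-disk as $|z|\to1$. The
rotated integral is also real-analytic in $z$ across $(-1,0)$. The lower
half-disk is treated in the same way, and the second integral in (\ref{ansatz})
is real-analytic near $(-1,0)$. By (i), the continuations of $\psi$ from above
and from below differ by the factor $e^{2\pi i\nu_1}$ near $0$. By analyticity
they do so along the whole cut.
\end{pf}

\section{Two-point tau function}\label{s:two}
\subsection{Response function}
The involution $\sigma(z)=(a-z)/(1-az)$ is an automorphism of $\Db$. It
exchanges the two branch points, the two cuts, and the intervals $I_1$, $I_2$.
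For $\zeta,\zeta'\in I_1\cup I_2$, direct substitution gives
\begin{gather*}
\Psi(\,\cdot\,,\sigma\zeta)^\sigma=\const\cdot(1-a\zeta)^{2h}\,\Psi(\,\cdot\,,\zeta),\\
|\sigma\zeta|^{\mu+\kappa_2}=\frac{\omega_2(\zeta)}{(1-a\zeta)^{2\mu}},\qquad
|\sigma\zeta-\sigma\zeta'|=\frac{(1-a^2)|\zeta-\zeta'|}{(1-a\zeta)(1-a\zeta')}.
\end{gather*}
The constant is the same for both intervals, because the bases of all fractional
powers in $\Psi$ are positive for $0<z<a$. Hence (\ref{ansatz}) is a multiple of
$\tilde\psi^\sigma$, where $\tilde\psi$ has the same form with densities
\[
\tilde f_{3-j}(\sigma\zeta)=(1-a\zeta)^{1-2\mu}f_j(\zeta),\qquad \zeta\in I_j .
\]
We impose the hypothesis of Proposition~\ref{somm} on $\psi$ with $\eta=1$. We
also impose it on $\tilde\psi$, with $\eta=0$ and with $\nu_2$ in place of
$\nu_1$. By the identities above, the two conditions are
\begin{equation}\label{system}
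\begin{aligned}
f_1(y)&=c_1\omega_1(y)\Bigl[\frac1y+\int_{I_2}\frac{f_2(x)\,dx}{\omega_1(x)(x-y)}\Bigr],
&&y\in I_1,\\
f_2(x)&=c_2\omega_2(x)\int_{I_1}\frac{f_1(y)\,dy}{\omega_2(y)(x-y)},&&x\in I_2 .
\end{aligned}
\end{equation}
If $f_2\in L^1(I_2)$, the first equation gives $f_1=O(|y|^{\mu+\kappa_1-1})$.
Then, by (\ref{ineq}), the second integral converges and
$\tilde f_2\in L^1(I_2)$.

Put $\omega=\omega_1/\omega_2$ and $f_2=c_2\omega_2\phi$. Eliminating $f_1$ from
(\ref{system}), we obtain $\phi=c_1\chi+\mathcal K\phi$ on $I_2$, where
\begin{equation}\label{kernel}
\mathcal K(x,x')=\frac{\lambda}{\omega(x')}\int_{I_1}\frac{\omega(y)\,dy}{(x-y)(x'-y)},
\qquad \chi(x)=\int_{I_1}\frac{\omega(y)\,dy}{y\,(x-y)} .
\end{equation}
The kernel is a continuous function on the closed square times the integrable
weight $\omega_2(x')$. Set $\mathcal D(s)=\det(\mathbf 1-\mathcal K)$.

\begin{prop}\label{deriv}
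If $\mathcal D(s)\neq0$, then $\frac{d}{ds}\ln\tau=\frac{d}{ds}\ln\mathcal D$
at $s$.
\end{prop}
\begin{pf}
The integral equation has the continuous solution
$\phi=c_1(\mathbf 1-\mathcal K)^{-1}\chi$, and Proposition~\ref{somm} applies at
both branch points. So $\psi$ has the required monodromy and is admissible at
$a_2$. It is $O(N^h)$ at the boundary, hence square integrable there, since
$h>\frac12$. At $a_1=0$ its expansion has $g_{-1}=1$ and
$g_0=c_2\int_{I_2}\phi\,dx/(x\omega)$. Thus $\psi$ is a nonzero multiple of
$W_1$. The ratio of the terms $n=0$ and $n=-1$ in Proposition~\ref{somm}(i) is
\begin{equation}\label{alpha2}
\alpha_1=(\mu+\kappa_1)g_0=(\mu+\kappa_1)\lambda\int_{I_2}
\frac{[(\mathbf 1-\mathcal K)^{-1}\chi](x)}{x\,\omega(x)}\,dx .
\end{equation}

Now move the endpoint $0$ to $\varepsilon$. That is, define
$\mathcal K_\varepsilon$ by (\ref{kernel}) with $I_1=(-\infty,\varepsilon)$ and
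$\omega_1=|\zeta-\varepsilon|^{\mu+\kappa_1}$, leaving $I_2$ and $\omega_2$
unchanged. An affine change of $\zeta$ restores the original configuration with
a new value of $s$, and multiplies $\omega$ by a constant. It gives
\[
\det(\mathbf 1-\mathcal K_\varepsilon)=\mathcal D(s_\varepsilon),\qquad
s_\varepsilon=\frac{a-\varepsilon}{1/a-\varepsilon},\qquad
\partial_\varepsilon s_\varepsilon\big|_{\varepsilon=0}=-a(1-a^2).
\]
Differentiation of $\mathcal K_\varepsilon$ produces no boundary term, because
$\mu+\kappa_1>0$. At $\varepsilon=0$,
\[
\partial_\varepsilon\ln\frac{\omega(y)}{\omega(x')}=-(\mu+\kappa_1)\frac{x'-y}{x'y},
\qquad\text{so}\qquad
\partial_\varepsilon\mathcal K_\varepsilon(x,x')
=-(\mu+\kappa_1)\lambda\,\frac{\chi(x)}{x'\omega(x')} .
\]
This kernel has rank one, and
$\partial_\varepsilon\ln\det(\mathbf 1-\mathcal K_\varepsilon)
=-\Tr[(\mathbf 1-\mathcal K)^{-1}\partial_\varepsilon\mathcal K_\varepsilon]$
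is exactly the right side of (\ref{alpha2}). Comparison with (\ref{alpha1})
finishes the proof.
\end{pf}

\subsection{Cauchy kernel and long distance asymptotics}
By (\ref{kernel}), with the convention $x_{n+1}=x_1$,
\[
\Tr\mathcal K^n=\lambda^n\int_{I_2^n}\int_{I_1^n}\prod_{i=1}^n
\frac{\omega(y_i)}{\omega(x_i)}\,\frac{dy_i\,dx_i}{|x_i-y_i|\,|x_{i+1}-y_i|}.
\]
The product of the second factors is M\"obius invariant. The map
$t=\xi(\zeta+1)/(\zeta-1)$ sends $0,\infty,a,1/a$ to $-\xi,\xi,-1,1$, and turns
$\omega$ into a constant multiple of
\[
\frac{|\xi+t|^{\mu+\kappa_1}|\xi-t|^{\mu-\kappa_1}}
{|1+t|^{\mu+\kappa_2}|1-t|^{\mu-\kappa_2}} .
\]
Put $t=\xi u$ on the image of $I_1$ and $t=1/v$ on the image of $I_2$. Then
\begin{equation}\label{traces}
\Tr\mathcal K^n=(\lambda\xi^{2h})^n\int_{[-1,1]^{2n}}\prod_{i=1}^n
\frac{J_{\kappa_1}(u_i)J_{\kappa_2}(v_i)}{J_{\kappa_2}(\xi u_i)J_{\kappa_1}(\xi v_i)}\,
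\frac{du_i\,dv_i}{(1-\xi u_iv_i)(1-\xi u_iv_{i+1})} .
\end{equation}
These are the traces of the powers of $\lambda\xi^{2h}C_1C_2$, so
$\mathcal D(s)=\det(\mathbf 1-\lambda\xi^{2h}C_1C_2)$.

As $s\to1$ we have $4\xi=(1-s)(1+O(1-s))$. The $n$-th trace is at most
$(\const\cdot\xi^{2h})^n$, and $4h>2h+1$. Hence (\ref{logdet}) yields
\[
1-\mathcal D(s)=\lambda\,\xi^{2h}\int_{-1}^1J_{\kappa_1}(u)\,du
\int_{-1}^1J_{\kappa_2}(v)\,dv+O(\xi^{2h+1}).
\]
Since
\[
\int_{-1}^1J_\kappa(u)\,du
=2^{2h}\,\frac{\Gamma(\mu+1+\kappa)\,\Gamma(\mu+1-\kappa)}{\Gamma(2+2\mu)},
\]
this is the asymptotics (\ref{asym}) for $\mathcal D$.

In particular $\mathcal D\ne0$ near $s=1$. Let $(s_0,1)$ be the largest interval
free of zeros of the continuous function $\mathcal D$. By
Proposition~\ref{deriv}, we can normalize $\tau$ so that $\tau=\mathcal D$
there. If $s_0>0$, then $\tau(s_0)=\mathcal D(s_0)=0$. This is impossible,
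because $\ln\tau$ is smooth on $(0,1)$. So $\tau=\mathcal D$ on $(0,1)$, which
proves Theorem~\ref{cauchy} and (\ref{asym}).

\section{Momentum representation}\label{s:ff}
It remains to show that the powers of $L_{\nu_2,s}L'_{\nu_1,s}$ also have the
traces (\ref{traces}). Throughout this section $|\kappa|<\mu+1$.

\subsection{Mellin transforms}
Write
\[
\hat f(r)=\int_0^\infty t^{h-1-ir/2}f(t)\,dt,\qquad
B(r)=\frac{2^{2\mu}}{\rho(r)}=\frac{|\Gamma(h+ir/2)|^2}{\Gamma(2h)} .
\]
For $|\arg c|<\pi$, Euler's beta integral and its Mellin inverse are
\begin{equation}\label{euler}
\int_0^\infty\frac{t^{h-1-ir/2}\,dt}{(1+ct)^{2h}}=B(r)\,c^{-h+ir/2},\qquad
\frac1{4\pi}\int_{\Rb}B(r)\,c^{ir/2}dr=\frac{c^h}{(1+c)^{2h}} .
\end{equation}
Let $S$ be the lower unit semicircle, run from $-1$ to $1$. On it
$iu=e^{i\vartheta}$ with $|\vartheta|\le\pi/2$, and $|1+iut|\ge\sqrt{1+t^2}$ for
$t>0$. Let $\mathcal M_\kappa$ be the class of functions
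\[
f(t)=\int_S\frac{J_\kappa(u)\,g(u)}{(1+iut)^{2h}}\,du
\]
with a bounded \emph{density} $g$. Such a function is holomorphic for $|t|<1$,
with Taylor coefficients
\begin{equation}\label{taylor}
f^{[n]}=\frac{(2h)_n}{n!}\int_SJ_\kappa(u)\,g(u)\,(-iu)^n\,du .
\end{equation}
Part (ii) of the next statement is a relative of Ramanujan's master theorem.

\begin{prop}\label{mellin}
(i) If $f\in\mathcal M_\kappa$ has density $g$, then
\[
|\hat f(r)|\le\const\cdot\sup|g|\cdot\sqrt{B(r)}\;(1+|r|)^{-1-\kappa\sgn r}.
\]
(ii) Let $f\in\mathcal M_{\kappa}$ and $\varphi\in\mathcal M_{-\kappa'}$, with
$|\kappa-\kappa'|<1$. Then
\[
\frac1{4\pi}\int_\Rb\frac{\hat f(r)\hat\varphi(r)}{B(r)}\,e^{-irl_s}dr
=\sum_{n\ge0}e_n\,f^{[n]}\varphi^{[n]},\qquad
e_n=\frac{(-1)^n\,n!}{(2h)_n}\,\xi^{h+n},
\]
and the integral converges absolutely.
\end{prop}
\begin{pf}
By (\ref{euler}), $\hat f(r)=B(r)\int_SJ_\kappa(u)g(u)(iu)^{-h+ir/2}du$. Here
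$|(iu)^{-h+ir/2}|=e^{-r\vartheta/2}$, and $|J_\kappa|$ is comparable to
$(\frac\pi2+\vartheta)^{\mu+\kappa}(\frac\pi2-\vartheta)^{\mu-\kappa}$. The
integral of the modulus is therefore at most
\[
\const\cdot\sup|g|\cdot e^{\pi|r|/4}(1+|r|)^{-1-\mu-\kappa\sgn r}.
\]
By Stirling's formula, $B(r)$ is comparable to $(1+|r|)^{2\mu}e^{-\pi|r|/2}$.
This gives (i).

In (ii), insert the integrals for $\hat f$ and $\hat\varphi$, with variables $u$
and $u'$. The same estimate bounds the $(u,u')$-integral of the modulus by
$\const\cdot(1+|r|)^{-2+|\kappa-\kappa'|}$, so we may integrate over $r$ first.
Since $e^{-irl_s}=\xi^{ir/2}$, the second formula in (\ref{euler}) gives the
kernel $\xi^h(1-\xi uu')^{-2h}$. Expand it by the binomial series and use
(\ref{taylor}).
\end{pf}

\subsection{Form factors}
Define
\begin{equation}\label{G}
G_\kappa(t,t')=\int_S\frac{J_\kappa(u)\,du}{(1+iut)^{2h}\,(1+iut')\,J_\kappa(-it')} .
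\end{equation}
It is holomorphic in each variable on the unit disk and near the positive
half-axis. For $t,t'>0$ it is $O\bigl((1+t)^{-2h}(1+t')^{-2h}\bigr)$, because
$|J_\kappa(-it')|=(1+t'^2)^\mu$. Let $\hat G_\kappa(r,r')$ be its Mellin
transform in both variables.

\begin{prop}\label{formfactor}
We have $G_\kappa(t,t')=G_{-\kappa}(t',t)$. For $\kappa=1+\nu-b$,
\[
L_{\nu,s}(p,q)=\frac{\sin\pi\nu}{4\pi^2}\,e^{i(p-q)l_s/2}\,
\frac{\hat G_\kappa(-p,q)}{\sqrt{B(p)B(q)}} .
\]
\end{prop}
\begin{pf}
The integral over $\theta$ in (\ref{ff}) is $k_\kappa(x-y)$, where
\[
k_\kappa(\phi)=\int_\Rb\frac{e^{\kappa(\theta-2i\phi)}\,d\theta}
{2\cosh(\frac\theta2-i\phi)\,(2\cosh\frac\theta2)^{2h}} .
\]
The integral of the modulus grows only logarithmically as $|\phi|\to\pi/2$, so
(\ref{ff}) converges absolutely. The change $\theta\mapsto-\theta$ shows that
$k_\kappa(\phi)=k_{-\kappa}(-\phi)$.

In $k_\kappa(x-y)$ shift $\theta$ by $2ix$. No singularity is crossed, since
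$0<x,y<\pi/2$. Then put $u=\tanh\frac\theta2$, and use
\[
\cosh(\tfrac\theta2+ix)=\frac{\cos x\,(1+iu\tan x)}{\sqrt{1-u^2}},\qquad
e^{\theta}=\frac{1+u}{1-u},\qquad
e^{2iy}=\frac{1+i\tan y}{1-i\tan y}.
\]
The result is
\[
k_\kappa(x-y)=(2\cos x\cos y)^{-2h}\,G_\kappa(\tan x,\tan y),
\]
with the integral in (\ref{G}) taken at first over $(-1,1)$. This path may be
moved to $S$, because the integrand is holomorphic for $\operatorname{Im}u<0$.
The symmetry of $G$ now follows from that of $k$. Finally, the substitution
$t=\tan x$, $t'=\tan y$ in (\ref{ff}) gives
$\mathcal F_\nu(p,q)=2^{-2h}\frac{\sin\pi\nu}{2\pi^2}\hat G_\kappa(-p,q)$.
\end{pf}

Introduce the Taylor expansions
\begin{gather}
\frac1{(1+iut')J_\kappa(-it')}=\sum_{n\ge0}g^\kappa_n(u)\,t'^{\,n},\label{gn}\\
G_\kappa(t,t')=\sum_{n\ge0}U_n^\kappa(t)\,t'^{\,n}
=\sum_{m,n\ge0}G_\kappa^{mn}\,t^m\,t'^{\,n}.\nonumber
\end{gather}
The $g_n^\kappa$ are polynomials, and $U_n^\kappa\in\mathcal M_\kappa$ with
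density $g_n^\kappa$. By Cauchy's estimate,
$\sup_{|u|\le1}|g_n^\kappa|=O((1+\delta)^n)$ for every $\delta>0$. Since
$|e_n|\le\xi^{h+n}$ and $\xi<1$, all sums below converge geometrically.

\subsection{Fredholm determinant}
Let $K$ be the kernel of $L_{\nu_2,s}L'_{\nu_1,s}$. By
Proposition~\ref{formfactor},
\[
K(p,q)=\frac{\lambda\,e^{i(p+q)l_s/2}}{4\pi\sqrt{B(p)B(q)}}\cdot
\frac1{4\pi}\int_\Rb\frac{\hat G_{-\kappa_2}(r,-p)\,\hat G_{\kappa_1}(r,-q)}{B(r)}\,
e^{-irl_s}\,dr .
\]
As a function of $r$, $\hat G_\kappa(r,-q)$ is the Mellin transform of
\[
f(t)=\int_0^\infty t'^{\,h-1+iq/2}\,G_\kappa(t,t')\,dt' .
\]
By (\ref{G}), $f\in\mathcal M_\kappa$. Its density is bounded because
$\int_0^\infty t'^{\,h-1}(1+t')^{-2h}dt'$ converges. By the symmetry of $G$, the
coefficient of $t^n$ in $G_\kappa(t,t')$ is $U_n^{-\kappa}(t')$, so
$f^{[n]}=\hat U_n^{-\kappa}(-q)$. In view of (\ref{ineq}),
Proposition~\ref{mellin}(ii) applies and gives
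\begin{equation}\label{Ksum}
K(p,q)=\frac{\lambda\,e^{i(p+q)l_s/2}}{4\pi\sqrt{B(p)B(q)}}
\sum_{n\ge0}e_n\,\hat U_n^{\kappa_2}(-p)\,\hat U_n^{-\kappa_1}(-q).
\end{equation}
By Proposition~\ref{mellin}(i), the sum of the moduli of the terms in
(\ref{Ksum}) is at most
\[
\const\cdot(1+|p|)^{-1+\kappa_2\sgn p}\,(1+|q|)^{-1-\kappa_1\sgn q}.
\]
This bound has the form $k(p)k'(q)$, and $kk'$ is integrable because
$|\kappa_1-\kappa_2|<1$. So the Fredholm series of $K$ converges absolutely, and
the traces may be computed term by term.

Each integration in $\Tr K^n$ is another instance of
Proposition~\ref{mellin}(ii), with $r=-p$:
\[
\frac1{4\pi}\int_\Rb\frac{\hat U_m^{-\kappa_1}(-p)\,\hat U_{m'}^{\kappa_2}(-p)}{B(p)}\,
e^{ipl_s}\,dp=\sum_{j\ge0}G_{\kappa_1}^{mj}\,e_j\,G_{\kappa_2}^{jm'} .
\]
Hence $\Tr K^n=\lambda^n\Tr(M_{\kappa_1}M_{\kappa_2})^n$, where $M_\kappa$ is
the infinite matrix with entries
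\[
(M_\kappa)_{mj}=e_m\,G_\kappa^{mj}
=\xi^h\int_{-1}^1J_\kappa(u)\,(i\xi u)^m\,g_j^\kappa(u)\,du .
\]
Here we used (\ref{taylor}) and moved $S$ back to $(-1,1)$. Every sum over a
matrix index in the trace is now a value of the generating function (\ref{gn}):
\[
\sum_{j\ge0}g_j^\kappa(u)\,(i\xi v)^j=\frac1{(1-\xi uv)\,J_\kappa(\xi v)} .
\]
Carrying out these sums, we arrive at the right side of (\ref{traces}). Thus
$\Tr K^n=\Tr\mathcal K^n$ for all $n\ge1$, and
$\det(\mathbf 1-K)=\mathcal D(s)=\tau(s)$. This is (\ref{fred}), and the proof
of Theorem~\ref{main} is complete.

\medskip\noindent\textbf{Remark}. On the weighted space
$L^2(\Rb,(k'/k)\,dp)$, the series (\ref{Ksum}) is a sum of rank one operators
with summable norms. So $L_{\nu_2,s}L'_{\nu_1,s}$ is of trace class there, and
(\ref{fred}) is also an operator determinant in the usual sense.

\section{Concluding remarks}
The argument used one expansion coefficient of one response function, and did
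not involve the Painlev\'e equation. The integrands in (\ref{traces}) are
analytic in $\xi$, so further terms of the long-distance expansion also reduce
to beta integrals. At short distances the poles of the Cauchy kernels approach
the corners of the square $[-1,1]^2$. That limit needs a separate analysis, for
which we refer to \cite{lisDyson}.

\begin{thebibliography}{99}
\bibitem{bd} A. Borodin, P. Deift, \emph{Fredholm determinants, Jimbo--Miwa--Ueno
$\tau$-functions, and representation theory}, Comm. Pure Appl. Math.
\textbf{55} (2002), 1160--1230.
\bibitem{bo} A. Borodin, G. Olshanski, \emph{Harmonic analysis on the
infinite-dimensional unitary group and determinantal point processes}, Ann. of
Math. \textbf{161} (2005), 1319--1422.
\bibitem{doyon} B. Doyon, \emph{Two-point correlation functions of scaling fields
in the Dirac theory on the Poincar\'e disk}, Nucl. Phys. \textbf{B675} (2003),
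607--630; hep-th/0304190.
\bibitem{gl} P. Gavrylenko, O. Lisovyy, \emph{Fredholm determinant and Nekrasov
sum representations of isomonodromic tau functions}, Commun. Math. Phys.
\textbf{363} (2018), 1--58; arXiv:1608.00958.
\bibitem{iiks} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov,
\emph{Differential equations for quantum correlation functions}, Int. J. Mod.
Phys. \textbf{B4} (1990), 1003--1037.
\bibitem{lisAB} O. Lisovyy, \emph{Aharonov--Bohm effect on the Poincar\'e disk},
J. Math. Phys. \textbf{48} (2007), 052112; math-ph/0702066.
\bibitem{lis} O. Lisovyy, \emph{On Painlev\'e VI transcendents related to the
Dirac operator on the hyperbolic disk}, J. Math. Phys. \textbf{49} (2008),
093507; arXiv:0710.5744.
\bibitem{lisDyson} O. Lisovyy, \emph{Dyson's constant for the hypergeometric
kernel}, arXiv:0910.1914.
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, \S5.12.
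\bibitem{palmer} J. Palmer, \emph{Tau functions for the Dirac operator in the
Euclidean plane}, Pacific J. Math. \textbf{160} (1993), 259--342.
\bibitem{pbt} J. Palmer, M. Beatty, C. A. Tracy, \emph{Tau functions for the Dirac
operator on the Poincar\'e disk}, Commun. Math. Phys. \textbf{165} (1994),
97--173; hep-th/9309017.
\bibitem{smj} M. Sato, T. Miwa, M. Jimbo, \emph{Holonomic quantum fields III, IV},
Publ. RIMS Kyoto Univ. \textbf{15} (1979), 577--629, 871--972.
\bibitem{schroer} B. Schroer, T. T. Truong, \emph{The order/disorder quantum field
operators associated with the two-dimensional Ising model in the continuum
limit}, Nucl. Phys. \textbf{B144} (1978), 80--122.
\bibitem{sommerfeld} A. Sommerfeld, \emph{Mathematische Theorie der Diffraction},
Math. Ann. \textbf{47} (1896), 317--374.
\bibitem{stovicek} P. \v S\v tov\'\i\v cek, \emph{The Green function for the
two-solenoid Aharonov--Bohm effect}, Phys. Lett. \textbf{A142} (1989), 5--10.
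\bibitem{wmtb} T. T. Wu, B. M. McCoy, C. A. Tracy, E. Barouch, \emph{Spin-spin
correlation functions for the two-dimensional Ising model: exact theory in the
scaling region}, Phys. Rev. \textbf{B13} (1976), 316--374.
\end{thebibliography}
\end{document}
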